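# Exact Abelian and non-Abelian multilayer quantum Hall states with driven dysprosium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dysprosium atoms in an optical lattice have been proposed as a host for the bilayer Halperin (2,2,1) state, on the evidence of a nearly flat band and the diagonalization of four particles. We show that a periodic drive makes this construction exact and extends it to every Chern number and to non-Abelian states. Each atom carries a spin $k/2$. The time-averaged dipolar Hamiltonian, with all $1/R^3$ couplings retained, has an isolated and exactly flat band of any prescribed Chern number $C$. On arbitrarily large tori, we prove that at filling $k/(C+1)$ it has exactly $\binom{C+k}{k}$ ground states, with Hall conductance $kC/(C+1)$. They are the symmetrized products of $k$ Halperin states. For $C=2$, a single closed-form hopping matrix gives the (2,2,1) state with two-level atoms and the Fibonacci-type non-Abelian spin-singlet state with three-level atoms. We do not prove a size-independent many-body gap.

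## I. Introduction

Pinned dipoles exchange internal excitations, and these excitations can form fractional Chern insulators [1]. Yao, Bennett, Laumann, Lev, and Gorshkov [2] carried this idea to higher Chern number. They dressed dysprosium into an effective spin 1 and obtained a $C=2$ band with a gap-to-width ratio of about 11. Diagonalizing four particles, they found the signatures of the Halperin (2,2,1) state [3]. Other dipolar proposals [4,5] also rely on numerics to identify the band or the many-body state.

Exact results are available for designed hopping matrices. Kapit and Mueller [6] found one with Laughlin ground states, and Kapit and Simon [7] observed that higher spins turn it into a two-body parent of Read–Rezayi states. Behrmann, Liu, and Bergholtz [8] built multi-orbital models with any Chern number and $(k+1)$-body repulsion, whose zero modes are color-entangled states [9]. Recently Shen, Ji, and Wang [10] used the bands of Ref. [11] to obtain a spin-1/2 parent of the (2,2,1) state, checked on finite clusters. They list the non-Abelian spin-singlet states [12] as a possible extension. None of these models is dipolar. To our knowledge, the non-Abelian multilayer ground-state counts rest on conformal field theory and finite-size spectra [8,12,13].

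Here we obtain such states exactly from the dipolar interaction. Compared with Ref. [2], the flatness becomes infinite, the Chern number becomes arbitrary, and the ground states are determined by proof at arbitrarily large particle number. Two levels per atom suffice for every Halperin state in the series. The three levels that gave an Abelian state in Ref. [2] now give a non-Abelian one, at a comparable hopping rate.

Section II describes the drive, Sec. III the flat bands, and Sec. IV the ground states. Section V discusses energy scales and limitations, and Sec. VI gives an outlook. The appendices contain the proofs.

## II. Dipolar spins in a modulated field

Place one atom on each site $l=(x,y)$ of a square lattice with spacing $a_0=266$ nm and no tunneling. We measure lengths in units of $a_0$ and set $\hbar=1$. With a bias field normal to the plane, the secular dipolar interaction is

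$$
\frac{\mu_0(g_J\mu_B)^2}{4\pi a_0^3\,|l-m|^3}\Big[J^z_lJ^z_m-\tfrac14\big(J^+_lJ^-_m+J^-_lJ^+_m\big)\Big].
$$

From the $J=8$ manifold we keep the levels $m_J=\pm8$ (the case $k=1$) or $m_J=0,\pm8$ (the case $k=2$). The exchange terms lead out of this set, and a tensor light shift detunes them. The remaining interaction is of Ising type. We describe the retained levels by a spin $k/2$ with $J^z=(16/k)S^x$, and couple them resonantly with a site-dependent Rabi frequency $\Omega_l(t)$:

$$
H(t)=\sum_{l<m}\frac{4J_0}{k^2|l-m|^3}S^x_lS^x_m+\lambda\sum_l h_{ll}\big[2(S^x_l)^2+S^z_l\big]+\sum_l\Omega_l(t)S^z_l. \tag{1}
$$

Here $J_0=64\mu_0(g_J\mu_B)^2/4\pi a_0^3\approx2\pi\times68$ Hz. The second sum is a static level shift and a static Rabi coupling. We take Eq. (1) as our model for every integer $k\ge1$. On a torus, $|l-m|$ denotes the shortest distance.

Our target is the XY Hamiltonian

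$$
H=\lambda\sum_{l,m}h_{lm}S^+_lS^-_m. \tag{2}
$$

It conserves the number $N$ of spin flips above the state $|0\rangle$ in which every $S^z_l=-k/2$. These flips are our particles.

**Theorem 1.** *Let $h$ be a Hermitian matrix on a finite rectangular array or torus, and put*

$$
\Gamma=\sum_{d\ne0}|d|^3\max_l|h_{l,l+d}|,\qquad \lambda=\frac{2J_0}{\chi k^2\Gamma},
$$

*with $\chi=2$ for a planar array and $\chi=3$ for a torus. For any period $T$ there is a drive $\Omega_l(t)$, made of constant segments and instantaneous pulses, such that the time average of Eq. (1) in the frame of the drive equals Eq. (2).*

The drive activates one set of disjoint pairs at a time, while a gradient in Rabi frequency averages all other couplings to zero (Appendix A). It combines selective recoupling with gradient filtering, both established techniques [14]. For the matrices used below, $\Gamma$ is bounded independently of the system size, so the energy scale $\lambda$ does not shrink.

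For a finite array, the evolution over one period is $e^{-iHT}+O(T^2)$. A size-independent statement follows from Ref. [15]. For a two-body periodic Hamiltonian with bounded total coupling at each site and small $T$, the energy per site, measured with the averaged Hamiltonian, changes by at most $c_1T+c_2te^{-c_3/T}$ after a stroboscopic time $t$. The constants depend only on the bound on the coupling. This applies here because $\sum_{d\neq0}|d|^{-3}$ converges.

## III. Exactly flat bands with Chern number $C$

We encode $C$ layers, or colors, in a periodic pattern on a lattice with one orbital per site. The same mechanism appears in the Hofstadter model near rational flux [16] and in ideal higher Chern bands [9].

Choose integers $n\ge1$ and $q$ with

$$
q\equiv-1 \pmod C,\qquad q>(k+1)C, \tag{3}
$$

and a function $u$ on $\mathbb Z$ with period $nC$. Define

$$
\epsilon=\frac1{Cnq},\qquad v_a(l)=e^{2\pi iax/C}\,u(y+na),\qquad a=1,\dots,C.
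$$

The band consists of the functions

$$
\psi(l)=\sum_a v_a(l)F_a(l), \tag{4}
$$

where the $F_a$ are lowest-Landau-level wave functions with flux $\epsilon$ per plaquette. We require that

$$
\text{the tensors } v(l)^{\otimes(k+1)}\text{ span }\mathrm{Sym}^{k+1}\mathbb C^C. \tag{5}
$$

This can always be arranged. The vectors $v(0,0),\dots,v(0,n-1)$ can be chosen freely, and $(k+1)$th powers span the symmetric tensors, so $n=\binom{C+k}{k+1}$ suffices.

**Theorem 2.** *(a) Under conditions (3) and (5), the functions (4) form a single band with a $1\times nq$ unit cell and Chern number $C$. If $\Pi$ projects onto this band, then $h=1-\Pi$ is periodic and decays exponentially.*

*(b) Let $C=2$, $n=1$, and $k\le2$. Let $q$ obey Eq. (3) and put $\alpha=(q-1)/2q$. The matrix*

$$
h_{lm}=\cos\frac{\pi(y_l-y_m)}4\,\exp\Big[-\frac{\pi\alpha}2|l-m|^2+i\pi\alpha(x_l-x_m)(y_l+y_m)\Big] \tag{6}
$$

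*is positive semidefinite. Its kernel is a band of the form (4) that obeys condition (5), and a gap separates this band from all others.*

In both cases the lowest band lies exactly at zero energy. Equation (6) is a Kapit–Mueller matrix multiplied by a cosine. The choice $q=7$ serves both $k=1$ and $k=2$.

## IV. The Halperin states and their non-Abelian products

Consider an $L_x\times L_y$ torus with arbitrary boundary twists, such that

$$
C\mid L_x,\qquad Cnq\mid L_y,\qquad N_\phi\equiv\epsilon L_xL_y=(C+1)r,\qquad r\ge2. \tag{7}
$$

It has $CN_\phi$ unit cells. The matrix $h$ is summed over periodic images.

Let $w=(x+iy)/L_x$, and let $\theta$ be the odd Jacobi theta function with periods $1$ and $\tau=iL_y/L_x$. For one reference twist, the Halperin states [17] have $r$ particles of each color and, omitting Gaussian factors, read

$$
\Theta_\zeta=\prod_{i<j}\theta(w_i-w_j)^{1+\delta_{a_ia_j}}\prod_{a=0}^C\theta(\zeta-\xi_a). \tag{8}
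$$

Here $a_i$ is the color of particle $i$, $\xi_a$ is the sum of the coordinates of color $a$, and $\xi_0=-\xi_1-\dots-\xi_C$. As the parameter $\zeta$ varies, these states span a space of dimension $C+1$. Other twists are reached by magnetic translation.

**Theorem 3.** *Let $h$ be either matrix of Theorem 2. On every torus obeying Eq. (7), $H\ge0$ and:*

1. *There is no zero-energy state with $N>kCr$.*
2. *At $N=kCr$, which is filling $k/(C+1)$ per unit cell, there are exactly $\binom{C+k}{k}$ zero-energy states. They are spanned by symmetrized products of $k$ Halperin states, sampled on the lattice through Eq. (4).*
3. *The Chern number of this multiplet over the boundary twists, divided by its degeneracy, is $\sigma_{xy}=kC/(C+1)$.*

The last quantity is the Hall conductance in the sense of Ref. [18]. Some cases are listed below.

| Spin | $C$ | Filling | Degeneracy | $\sigma_{xy}$ | State |
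|---|---|---|---|---|---|
| 1/2 | 2 | 1/3 | 3 | 2/3 | Halperin (2,2,1) |
| 1/2 | any | $1/(C+1)$ | $C+1$ | $C/(C+1)$ | $C$-layer Halperin |
| 1 | 2 | 2/3 | 6 | 4/3 | non-Abelian spin singlet |

The Hamiltonian is two-body for every $k$. A spin $k/2$ cannot hold $k+1$ flips, and this acts as a $(k+1)$-body contact repulsion [7]. Condition (5) makes that repulsion act in every color channel.

The last row is the state of Ardonne and Schoutens [12]. Its quasiholes are predicted to be $SU(3)_2$ anyons, which include the Fibonacci anyon sought in the outlook of Ref. [2]. We establish the wave functions, degeneracy, and Hall conductance, but do not derive the braiding. Symmetrization is a known way to construct clustered states [19]. The main work in Appendix C is to show that it produces all of them.

## V. Experimental considerations

Take Eq. (6) with $q=7$. The shells $|d|^2=1,2,4,5,9,10$ contribute $1.74$, $2.08$, $1.08$, $1.09$, $0.22$, and $0.21$ to $\Gamma$. All other shells together contribute less than $0.04$, so $\Gamma\approx6.5$.

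In a planar array, the hopping amplitude of one flip between neighbors along $x$ is $k\lambda e^{-\pi\alpha/2}$. This is about $2\pi\times5.4$ Hz for spin 1/2 and $2\pi\times2.7$ Hz for spin 1. The interaction scale quoted in Ref. [2] is $2\pi\times3$ Hz. The particle densities are $1/21$ and $2/21$ per site.

Keeping only $|d|^2\le10$ changes $h$ by less than $10^{-3}$ in norm and requires 26 gradient segments per period. A static stray magnetic field couples to $S^x$ and drops out of the averaged Hamiltonian.

The controls are demanding. They require site-resolved multiphoton couplings, although coherent superpositions of $m_J=\pm8$ have been prepared [20]. The largest Rabi frequency grows with the array and must remain below the tensor shift. We have treated the controls as ideal and have not estimated photon scattering.

Our results have two further limits. Theorem 3 concerns the averaged Hamiltonian on a torus, so it does not cover edges or the corrections of order $T$. It also gives no lower bound on the many-body gap that is uniform in system size.

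## VI. Outlook

Theorem 1 uses only that the Ising couplings are nonzero and decay more slowly than $h$. The construction therefore carries over to other magnetic atoms, polar molecules, and solid-state spins that admit comparable control.

The main open question is the thermodynamic gap. Uniform gaps have recently been proved for single-component Laughlin and Moore–Read Hamiltonians in the continuum [21]. Equation (6) offers a two-body multilayer target for those methods, with its ground space now known exactly.

## Appendix A: Details behind the drive

Let $\dot\varphi_l=\Omega_l$. In the frame of the drive, $S^x_l$ becomes $\frac12(e^{i\varphi_l}S^+_l+\text{h.c.})$. A pair at displacement $d$ then contributes

$$
\frac{J_0}{k^2|d|^3}\Big[e^{i(\varphi_l-\varphi_m)}S^+_lS^-_m+e^{i(\varphi_l+\varphi_m)}S^+_lS^+_m+\text{h.c.}\Big].
$$

For each pair of displacements $\pm d$, the bonds $\{l,l+d\}$ form paths in the plane and cycles on a torus. They therefore split into at most $\chi$ sets of disjoint bonds. Put $M_d=\max_l|h_{l,l+d}|$, and give each set a time slot occupying the fraction

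$$
\eta_d=\lambda k^2|d|^3M_d/J_0
$$

of the period. These fractions sum to at most $\chi\lambda k^2\Gamma/2J_0=1$. Any remaining time forms a slot with no selected bonds.

Within a slot, group the sites into blocks: the selected bonds and the remaining single sites. Give every site of a block the label $\nu=1+x+L_xy$ of the block's first site, with $x,y\ge0$. These labels are positive and differ between blocks.

Divide the slot into two halves of duration $t_0$. In each half, set

$$
\varphi_l(t)=\varphi_l^0+2\pi\nu_l\,t/t_0 .
$$

The factors $e^{i\varphi_l}$, $e^{2i\varphi_l}$, and $e^{i(\varphi_l+\varphi_m)}$ average to zero. So does $e^{i(\varphi_l-\varphi_m)}$, unless $l$ and $m$ share a block.

For a selected bond, choose $\varphi^0_l-\varphi^0_m=\arg h_{lm}\pm\gamma$ in the two halves, with $\cos\gamma=|h_{lm}|/M_d$. Its averaged hopping is then

$$
\eta_d\,\frac{J_0}{k^2|d|^3}\,\frac{h_{lm}}{M_d}=\lambda h_{lm}.
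$$

Pulses reset the offsets between segments and restore the frame at the end of the period. Finally, $2(S^x)^2+S^z$ averages to $\frac12(S^+S^-+S^-S^+)+S^z=S^+S^-$. This supplies the diagonal terms and proves Theorem 1. ∎

## Appendix B: Details behind the flat bands

A *Landau function* of flux $\beta$ has the form $f(x+iy)e^{-\pi\beta y^2}$ with $f$ entire. Examples are

$$
G^\beta_p=e^{2\pi ipx}\,e^{-\pi\beta(y+p/\beta)^2}.
$$

Fluxes add under multiplication. The magnetic translations are

$$
X_aF(x,y)=F(x-a,y),\qquad Y_bF(x,y)=e^{-2\pi i\beta bx}F(x,y-b),
$$

and satisfy $X_aY_b=e^{2\pi i\beta ab}Y_bX_a$.

A Landau function lives on a torus if it is an eigenfunction of $X_{L_x}$ and $Y_{L_y}$ with unimodular eigenvalues, the twists. For given twists these functions form a space of dimension $\beta L_xL_y$. Each nonzero one has exactly $\beta L_xL_y$ zeros on the torus.

**Sampling.** Suppose $C\mid L_x$ and $Cnq\mid L_y$. The vector $v(l)$ is constant on each coset of $C\mathbb Z\times nC\mathbb Z$. By Eq. (3), such a coset contains $qN_\phi/C>(k+1)N_\phi$ sites. Counting zeros gives the following fact.

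> (S) A Landau function on the torus with flux at most $(k+1)\epsilon$ that vanishes on one coset vanishes identically.

Condition (5) implies that the $v(l)$ span $\mathbb C^C$. Hence the map (4) is injective on the $CN_\phi$-dimensional space $V$ of $C$-component Landau functions with given twists.

**Proof of Theorem 2(a).** Define

$$
W_{K_x}(y)=u(y)\,e^{-\pi\epsilon(y+K_x/2\pi\epsilon)^2},\qquad
\psi_K(l)=e^{iK_xx}\sum_{j\in\mathbb Z}e^{ijK_y}W_{K_x}(y-jnq).
$$

These are Bloch functions for the $1\times nq$ cell. Since $C\mid q+1$, we have $u(y-jnq)=u(y+nj)$. The $j$th term is therefore

$$
e^{ijK_y}\,v_j(l)\,G^\epsilon_{K_x/2\pi-j/C}(l),
$$

with the color $j$ read modulo $C$. Thus $\psi_K$ has the form (4), with nonzero $F_a$ that live on the $C\times Cnq$ torus with common twists. By injectivity, $\psi_K\ne0$ for every $K$.

A torus has $CN_\phi=\dim V$ allowed momenta. The corresponding $\psi_K$ are independent and lie in the image of $V$, so they span it. The Bloch projector is real analytic in $K$, so $\Pi$ decays exponentially.

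Finally, $W_{K_x+2\pi}(y)=W_{K_x}(y+Cnq)$. It follows that

$$
\psi_{K_x+2\pi,K_y}=e^{iCK_y}\psi_K,\qquad \psi_{K_x,K_y+2\pi}=\psi_K .
$$

The transition function winds $C$ times. We orient the Brillouin zone so that the Chern number is $+C$. ∎

**Proof of Theorem 2(b).** A Gaussian integral gives

$$
\langle\psi|h|\psi\rangle=\frac1{\sqrt{2\alpha}}\sum_\pm\int dp\,\Big|\sum_l\psi(l)\,e^{\pm i\pi y/4}\,G_p^\alpha(l)\Big|^2\ge0 .
$$

The matrix $h$ has a $1\times q$ unit cell. For a Bloch function of momentum $K$, the sum over $x$ selects $p\in\mathbb Z-K_x/2\pi$. Values of $p$ that differ by the integer $\alpha q$ give equivalent conditions. The kernel of the $q\times q$ Bloch matrix is therefore defined by $2\alpha q=q-1$ linear equations,

$$
\sum_y\psi(0,y)\,e^{\pm i\pi y/4}\,e^{-\pi\alpha(y+p/\alpha)^2}=0. \tag{B1}
$$

*The functions $\psi_K$ solve these equations.* Write $p=m-K_x/2\pi$ with $m\in\mathbb Z$, and note that $\alpha+\epsilon=1/2$. The product of $W_{K_x}(y-jq)$ and the Gaussian in Eq. (B1) is proportional to $u(y')e^{-\pi y'^2/2}$, where $y'=y+2m-j$. Equation (B1) thus holds if

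$$
u(0)A_0+u(1)A_1=0,\qquad A_b=\sum_{y\equiv b\ (\mathrm{mod}\ 2)}\cos(\pi y/4)\,e^{-\pi y^2/2}.
$$

Here $A_0\approx1.00$ and $A_1\approx0.29$, and we take $u(0)=A_1$, $u(1)=-A_0$. The vectors $v(l)$ then point in four distinct directions, with slopes $\pm A_0/A_1$ and $\pm A_1/A_0$. By the Vandermonde determinant, their squares span $\mathrm{Sym}^2\mathbb C^2$ and their cubes span $\mathrm{Sym}^3\mathbb C^2$. This is condition (5).

*The $q-1$ equations are independent.* A relation among them would give Landau functions $G_\pm$ of flux $\alpha$ on the $1\times q$ torus, not both zero, with the same twist in $x$ and with $G_-=i^yG_+$ on all sites. If one were zero, the other would have $q>\alpha q$ zeros. So both are nonzero.

The function $G_-\,Y_1G_+-i\,G_+\,Y_1G_-$ lives on the same torus, has flux $2\alpha<1$, and vanishes on all $q$ sites. It is therefore zero. The meromorphic function $R=G_-/G_+$ then obeys

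$$
R(z+1)=R(z),\qquad R(z+i)=iR(z).
$$

Such a function is not constant, so by Liouville's theorem it has a pole in every unit square. This forces $G_+$ to have at least $q$ zeros, a contradiction.

The kernel is thus spanned by $\psi_K$ at every $K$. The next eigenvalue is continuous and positive on the Brillouin zone, which gives the band gap. ∎

## Appendix C: Details behind the ground states

### 1. From spins to Landau levels

For a state $|\Phi\rangle$ with $N$ flips, define

$$
A(l_1,\dots,l_N)=\langle0|S^-_{l_1}\cdots S^-_{l_N}|\Phi\rangle .
$$

This maps states bijectively onto symmetric functions that vanish whenever $k+1$ arguments coincide.

Write $h=B^\dagger B$. Then $H=\lambda\sum_jQ_j^\dagger Q_j\ge0$, with $Q_j=\sum_mB_{jm}S^-_m$. Hence $H|\Phi\rangle=0$ exactly when $A$ lies in the flat band in each argument. In that case $A$ is the sampling of a unique $\Psi\in\mathrm{Sym}^NV$.

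Set $k+1$ positions in $\Psi$ equal. The result is a Landau function of flux $(k+1)\epsilon$ in their common position, symmetric in their colors. Contracted with $v^{\otimes(k+1)}$ for a given coset, it vanishes on that coset. By (S) the contraction vanishes everywhere, and by condition (5) so does the uncontracted function. The converse is immediate.

Zero-energy states therefore correspond exactly to those $\Psi\in\mathrm{Sym}^NV$ that vanish whenever $k+1$ positions coincide in the continuum. Magnetic translations preserve this condition and connect all twists, so it suffices to count at one twist.

### 2. Wave functions as polynomials

Let $\mathcal T(j,\xi)$ be the $j$-dimensional space of entire functions with the quasi-periodicity of $\prod_{i=1}^j\theta(w-p_i)$, where $\sum_i p_i=\xi$. A nonzero element has $j$ zeros, whose sum is $\xi$ modulo periods. Both labels add under multiplication. At the reference twist, $V=\mathcal T(N_\phi,0)\otimes\mathbb C^C$.

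We identify $\Psi$ with the degree-$N$ polynomial $P(e)=\langle e^{\otimes N},\Psi\rangle$ on the dual space $V^*$. Products of polynomials correspond to symmetrized products of wave functions.

For $p\in\mathbb C$ and $c\in\mathbb C^C$, let $[p,c]\in V^*$ be the functional $f\mapsto f(p)\cdot c$. The coincidence condition says that

$$
P(e+t[p,c])\ \text{has degree at most $k$ in $t$, for all } e,p,c .
$$

We then say that $P$ has *level $k$*. A product of $k$ polynomials of level 1 has level $k$.

If $P$ has level $k$, then $P(\sum_{i=1}^{Cr}t_i[p_i,c_i])$ is homogeneous of degree $N$ and has degree at most $k$ in each $t_i$. Therefore

$$
P\Big(\sum_{i=1}^{Cr}t_i[p_i,c_i]\Big)=
\begin{cases}
0,&N>kCr,\\[2pt]
\big(\prod_it_i\big)^k\,P\big(\sum_i[p_i,c_i]\big),&N=kCr.
\end{cases} \tag{C1}
$$

### 3. The Halperin polynomials

In each variable, Eq. (8) is a product of $(C+1)r$ theta factors whose zeros sum to zero. It thus defines an element of $\mathrm{Sym}^{Cr}V$, which has level 1.

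Expand $\prod_a\theta(\zeta-\xi_a)$, as a function of $\zeta$, in a basis of $\mathcal T(C+1,0)$. Call the coefficients $g_0(\xi),\dots,g_C(\xi)$, and call the corresponding Halperin polynomials $\Theta_0,\dots,\Theta_C$.

An element of $\mathcal T(C+1,0)$ is fixed up to scale by its zeros. Hence $\xi\mapsto[g(\xi)]$ is onto $\mathbb P^C$, and it identifies exactly those $\xi$ that differ by periods and permutations.

A *colored configuration* is an element $\sum_i t_i[p_i,\mathbf 1_{a_i}]$ of $V^*$, where the $\mathbf 1_a$ are the color basis vectors. We require that all $t_i\ne0$, that the points be distinct modulo periods, and that there be $r$ points of each color. At such an element, $(\Theta_0,\dots,\Theta_C)$ is a nonzero multiple of $g(\xi)$, where $\xi_a$ is the sum of the points of color $a$.

Since $r\ge2$, every $\xi$ occurs, and varying $t_1$ gives every nonzero multiple. Thus

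$$
\Theta=(\Theta_0,\dots,\Theta_C):V^*\to\mathbb C^{C+1}\quad\text{is onto}. \tag{C2}
$$

In particular, the $\binom{C+k}{k}$ monomials of degree $k$ in the $\Theta_j$ are linearly independent zero-energy states.

### 4. A parametrization of $V^*$

The next construction is an explicit form of the description of vector bundles by extension classes [22]. We use no results from that theory.

Fix $\xi_0+\dots+\xi_C=0$. Let $s$ be a $(C+1)\times C$ matrix whose row $s_a$ has entries in $\mathcal T(r,\xi_a)$, for $a=0,\dots,C$. Let $D_a\in\mathcal T(Cr,-\xi_a)$ be $(-1)^a$ times the minor that omits row $a$.

Suppose the zeros of $D_a$ are simple. At each zero $p$, the remaining rows have a one-dimensional kernel, spanned by a vector $c_p$. If also $s_a(p)\cdot c_p\ne0$, define

$$
e_a(s)=\sum_{D_a(p)=0}\frac{[p,c_p]}{D_a'(p)\;s_a(p)\cdot c_p}\in V^*. \tag{C3}
$$

The sum has $Cr$ terms, and row $a$ enters only through their scalar coefficients.

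Call $s$ *diagonal* if rows $1,\dots,C$ form the matrix $\mathrm{diag}(\sigma_1,\dots,\sigma_C)$, where $\sigma_a=\prod_{a_i=a}\theta(w-p_i)$ with distinct points $p_i$, and if $s_{0a_i}(p_i)\ne0$ for all $i$. Then $e_0(s)$ is a colored configuration. Such matrices exist for every $\xi$. It follows that $e_0$, and by symmetry every $e_a$, is defined on a nonempty Zariski-open set of matrices.

**Lemma 1.** *For generic $s$, $e_0(s)=e_1(s)=\dots=e_C(s)$.*

*Proof.* By symmetry it suffices to compare $e_0$ and $e_1$. Define the vector $c(w)$ by $\det(f,s_2,\dots,s_C)=f\cdot c$. Then $D_0=s_1\cdot c$ and $D_1=-s_0\cdot c$.

For generic $s$, the vector $c$ never vanishes. Indeed, since $r\ge2$, the entries of $s$ at a given point can take any values, and dependence of $C-1$ rows is a condition of codimension two.

At a zero of $D_0$ or $D_1$ we may therefore take $c_p=c(p)$, and $D_0$ and $D_1$ have no common zero. For $f\in V$, the function $f\cdot c/(D_0D_1)$ is doubly periodic. Its residues at the zeros of $D_0$ sum to $-e_0(s)(f)$, and those at the zeros of $D_1$ sum to $e_1(s)(f)$. The total is zero. ∎

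**Lemma 2.** *As $\xi$ and $s$ vary, the values $e_0(s)$ contain an open subset of $V^*$.*

*Proof.* Start from a diagonal $s$ with $\xi_0,\dots,\xi_C$ distinct modulo periods. Write $e_0=\sum_i[p_i,c_i]$, absorbing the coefficients into the $c_i$. We have three kinds of variation.

- Varying the $\sigma_a$, and with them $\xi$, moves the points $p_i$ freely.
- An off-diagonal variation $\delta s_{ba}$ with $b\ge1$ leaves $D_0$ fixed to first order. At each point $p_i$ of color $a$, it changes component $b$ of the kernel vector $\mathbf 1_a$ by $-\delta s_{ba}(p_i)/\sigma_b(p_i)$.
- A variation $\delta s_{0a}$ rescales the $c_i$ of color $a$.

For $b\neq a$, a nonzero element of $\mathcal T(r,\xi_b)$ cannot vanish at $r$ points with sum $\xi_a$. The $r$ values $\delta s_{ba}(p_i)$ are therefore arbitrary, also for $b=0$. Thus all $p_i$ and $c_i$ vary independently.

Suppose $f\in V$ is annihilated by every resulting variation of $e_0$. Then $f(p_i)=0$ for all $i$, and $f_a'(p_i)=0$ at the points of color $a$. The component $f_a$ has $(C+1)r$ prescribed zeros, with sum $\xi_a-\xi_0\not\equiv0$. Hence $f_a=0$. The differential of $e_0$ is onto, which proves the lemma. ∎

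### 5. There are no other ground states

If $N>kCr$, then $P$ vanishes on every $e_0(s)$ by Eq. (C1). By Lemma 2, $P=0$. This proves part 1 of Theorem 3.

Now let $N=kCr$, and fix a generic $\xi$. By Eq. (C1), the ratio $P/\Theta_0^k$ evaluated at $e_a(s)$ does not depend on the coefficients in Eq. (C3). It is therefore independent of row $a$. By Lemma 1 it is independent of every row, so it equals a constant $\rho(\xi)$.

Evaluating at a diagonal $s$ shows that $\rho$ is meromorphic and periodic in $\xi_1,\dots,\xi_C$. Permuting the rows changes $e_0(s)$ at most by a sign, so $\rho$ is symmetric in $\xi_0,\dots,\xi_C$. It thus descends to a meromorphic function on $\mathbb P^C$, which is necessarily rational. We write $\rho=R(g(\xi))$, with $R$ homogeneous of degree zero.

The same argument at level 1 gives $\Theta_j/\Theta_0=g_j(\xi)/g_0(\xi)$ at $e_0(s)$. By Lemma 2,

$$
P=\Theta_0^k\,R(\Theta)
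$$

as rational functions on $V^*$.

Assume $P\ne0$, and write $y_0^kR(y)=U(y)/Z(y)$ with $U$ and $Z$ coprime and homogeneous. Then $Z(\Theta)P=U(\Theta)$. If $Z$ were not constant, some $y$ would satisfy $Z(y)=0\ne U(y)$. By Eq. (C2) this $y$ is a value of $\Theta$, a contradiction. So $P$ is a polynomial of degree $k$ in $\Theta_0,\dots,\Theta_C$. Together with step 3, this proves part 2.

### 6. Hall conductance

Step 1 identifies the lattice and continuum ground spaces continuously in the twists, so their bundles have the same Chern number. We compute it by the usual center-of-mass argument [18].

Let $D$ be the degeneracy, and put $a=1/\epsilon L_y$ and $b=1/\epsilon L_x$. Apply $(X_\delta Y_{\delta'})^{\otimes N}$ to a basis of the ground space at the reference twist. As $(\delta,\delta')$ ranges over $[0,a]\times[0,b]$, this gives a frame over a rectangle that covers the torus of twists once.

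We have

$$
X_\delta Y_{\delta'+b}=(X_\delta Y_{\delta'})Y_b,\qquad
X_{\delta+a}Y_{\delta'}=e^{2\pi i\epsilon a\delta'}(X_\delta Y_{\delta'})X_a .
$$

The operators $X_a^{\otimes N}$ and $Y_b^{\otimes N}$ preserve the reference ground space. One transition matrix is therefore constant, and the other is a constant matrix times $e^{2\pi i\epsilon aN\delta'}$. Its determinant winds

$$
\epsilon ab\,ND=ND/N_\phi
$$

times. For one particle, $D=CN_\phi$ and this equals $C$, which fixes the sign in our orientation. For the ground states,

$$
\sigma_{xy}=\frac N{N_\phi}=\frac{kC}{C+1}.
$$

This completes the proof of Theorem 3. ∎
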